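\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\sn}{\mathfrak{S}_n}
\numberwithin{equation}{section}

\begin{document}

\title{Short Proofs of Two Theorems of Stanley on Permutations and
  Flag $h$-Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stanley counted the classes into which $\sn$ falls when neighboring
letters that differ by one are allowed to commute. He went on to show
that the flag $h$-vector of a graded poset has all its values in
$\{0,\pm1\}$ exactly when no rank contains more than two elements. We
give short, self-contained proofs of both theorems. For the first we
move odd letters to the left, which gives class representatives
defined by forbidden factors that cannot overlap. For the second we
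remove one rank at a time and obtain a product formula for the flag
$h$-vector.
\end{abstract}

\section{Introduction.}
Write the elements of the symmetric group $\sn$ as words in the
letters of $[n]=\{1,\dots,n\}$. A \emph{move} transposes two
neighboring letters whose values differ by one, and $u\sim v$ means
that some sequence of moves takes $u$ to $v$. For example, the class
of $1234$ is $\{1234,2134,1324,1243,2143\}$, while $2413$ is alone in
its class. Stanley \cite[Thm.~2]{rs} found a formula for the number of
classes and gave two proofs. In the first, each class is represented
by its lexicographically least member. These members are described by
forbidden factors of lengths two and three. The factors can overlap,
so inclusion-exclusion has to be followed by an analysis of the
overlaps and a further cancellation. The second proof quotes the
inversion theorem of Cartier and Foata \cite{cf}.

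In Section~\ref{sec:classes} we keep the plan of Stanley's first proof
but change the representatives, moving the \emph{odd} letters to the
left rather than the small ones. The forbidden factors then have
length two and never overlap, and Stanley's formula is the
inclusion-exclusion sum as it stands. Our representatives are an
instance of a known construction, that of Diekert \cite{diekert}, in
which a transitive orientation of the commuting pairs determines a
normal form. What we add is the choice of orientation by parity, which
shortens the uniqueness proof and removes the overlaps from the count.

The other principal result of Stanley's paper \cite[Thm.~16]{rs}
characterizes the graded posets whose flag $h$-vector is
\emph{multiplicity-free}, meaning that each of its values is $0$, $1$
or $-1$. His proof describes the distributive lattices with this
property, finds a recurrence for their flag $h$-vectors, and then
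follows the flag $h$-vector through three constructions that produce
the remaining posets. In Section~\ref{sec:flag} we replace all these
steps with one computation from the definition. Neither of our proofs
depends on any of the results cited. We do not revisit the sizes of
the classes or the enumeration of the posets, which are also treated
in \cite{rs}.

\section{Counting the classes.} \label{sec:classes}
For $1\leq i\leq n-1$, let $p_i$ be the two-letter word formed from
$i$ and $i+1$ with the even letter first. Thus $p_1,p_2,p_3,\dots$ are
  $$ 21,\quad 23,\quad 43,\quad 45,\quad 65,\quad\dots. $$
Call a permutation \emph{reduced} if no $p_i$ is a factor of it, that
is, a block of neighboring letters. When $n=4$ the reduced
permutations are 1324, 1342, 2413, 3124, 3142, 3241, 3412 and 4132.

\begin{lemma} \label{lemma:reduced}
Each class of $\sim$ has one and only one reduced member.
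\end{lemma}

\begin{proof}
Reversing a factor $p_i$ is a move that lowers the sum of the
positions of the odd letters. So a member of the class that minimizes
this sum is reduced.

Now let $u\sim v$ with $u\neq v$. Two letters that come in opposite
orders in $u$ and $v$ were transposed by some move, so they differ by
one. Write
  $$ u=wa\cdots,\qquad v=wb\cdots, $$
where $w$ is the longest common prefix. The letters $a$ and $b$ come
in opposite orders, so one of them is odd, say $b$. Let $c$ be the
letter just before $b$ in $u$ (possibly $c=a$). Since $c$ is not in
$w$, it comes after $b$ in $v$. Hence $c=b\pm1$, and the factor $cb$
shows that $u$ is not reduced. Thus $u$ and $v$ cannot both be
reduced.
\end{proof}

\begin{thm}[Stanley] \label{thm:count}
The number $f(n)$ of classes of $\sim$ in $\sn$, where $f(0)=1$, is
  \begin{equation} \label{eq:fn}
   f(n)=\sum_{j=0}^{\lfloor n/2\rfloor}(-1)^j\,(n-j)!\binom{n-j}{j}.
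  \end{equation}
In terms of formal power series,
  $$ \sum_{n\geq0}f(n)x^n=\sum_{m\geq0}m!\,(x(1-x))^m. $$
\end{thm}

\begin{proof}
We count the reduced permutations by inclusion-exclusion on the
factors $p_i$. Two different $p_i$'s that share a letter cannot both
occur in a permutation, since the shared letter would have two
immediate successors if even and two immediate predecessors if odd. So
only sets of disjoint $p_i$'s contribute. Choosing $j$ disjoint
$p_i$'s amounts to cutting $[n]$ into $n-j$ intervals, $j$ of size two
and the rest of size one, which can be done in $\binom{n-j}{j}$ ways.
The permutations containing the chosen factors are the $(n-j)!$
arrangements of these $n-j$ blocks. This proves \eqref{eq:fn}. Its
$j$th term is the coefficient of $x^n$ in $m!\,(x(1-x))^m$ for
$m=n-j$, which gives the generating function.
\end{proof}

\textsc{Note.} The words $p_i$ orient the edges of the path
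$1,2,\dots,n$ alternately, making it a zigzag poset $Z$, and the
reduced permutations are those with no $Z$-descent. For any poset,
such permutations are known to correspond to the acyclic orientations
of the incomparability graph; see \cite[Thm.~3.8]{wiseman}, or
\cite[\S4]{ath}, where the bijection is credited to Steingr\'imsson.
Lemma~\ref{lemma:reduced} is a special case of this fact, as it is of
Diekert's construction. In particular $f(n)$ counts the acyclic
orientations of the complement of a path, as suggested by Rubey in
\cite[A013999]{oeis}, so \eqref{eq:fn} can also be deduced from the
theorem on chromatic polynomials at $-1$ \cite{acyc}. The count above
is the one that ends Stanley's first proof, and it resembles the
solution of the m\'enage problem by Bogart and Doyle \cite{bd}.

\medskip
\textsc{Note.} The same method handles permutations of multisets.
Number the copies of each letter from left to right. Moves preserve
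this numbering, so the proof of Lemma~\ref{lemma:reduced} applies to
arbitrary words on $[n]$. Give the letter $i$ weight $x_i$, and sum
over all words with some of their factors $p_i$ marked, each mark
having weight $-1$. Only the reduced words survive. On the other hand,
these factors never overlap, so a marked word is just a sequence of
single letters and marked $p_i$'s. Hence the number of classes of
permutations of $\{1^{r_1},\dots,n^{r_n}\}$ is the coefficient of
$x_1^{r_1}\cdots x_n^{r_n}$ in
  $$ \Bigl(1-\sum_{i=1}^n x_i+\sum_{i=1}^{n-1}x_ix_{i+1}\Bigr)^{-1}. $$
This is the case of the Cartier--Foata theorem on which the multiset
results of \cite[\S2]{rs} are based.

\section{Flag $h$-vectors of graded posets.} \label{sec:flag}
Throughout this section $P$ is a finite poset with $\hat0$ and $\hat1$
that is graded of rank $n$, so each maximal chain has one element of
each rank $0,1,\dots,n$. For $S\subseteq[n-1]$, let $\alpha_P(S)$
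count the chains whose set of ranks is exactly $S$. The \emph{flag
$h$-vector} is given by
  \begin{equation} \label{eq:beta}
   \beta_P(S)=\sum_{T\subseteq S}(-1)^{\#S-\#T}\alpha_P(T)
     =\sum_C(-1)^{\#S-\#C},
  \end{equation}
where $C$ runs over the chains, including the empty one, whose ranks
all lie in $S$. For $r<s$, let $d(r,s)$ be the number of elements of
rank $s$ that lie above \emph{every} element of rank $r$.

\begin{lemma} \label{lemma:product}
Suppose that no rank of $P$ has more than two elements. Let
$S=\{s_1<\cdots<s_k\}\subseteq[n-1]$, and put $s_0=0$. Then
  $$ \beta_P(S)=\prod_{i=1}^k\bigl(d(s_{i-1},s_i)-1\bigr). $$
\end{lemma}

\begin{proof}
Both sides are $1$ when $k=0$. For $k\geq1$ put $r=s_{k-1}$, $s=s_k$
and $S'=S-\{s\}$. Group the chains $C$ in \eqref{eq:beta} according to
their element $x$ of rank $s$, if they have one.
\begin{enumerate}
\item[(i)] The chains with no element of rank $s$ contribute
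  $-\beta_P(S')$.
\item[(ii)] Suppose that $x$ lies above every element of rank $r$.
  Since $P$ is graded, $x$ lies above every element of smaller rank as
  well. So $C-\{x\}$ can be any chain with ranks in $S'$, and the
  chains containing $x$ contribute $\beta_P(S')$.
\item[(iii)] Suppose that $x$ does not lie above every element of rank
  $r$. Then $r\neq0$, so $r\in S$. As rank $r$ has at most two
  elements, $x$ lies above exactly one of them, say $y$. Every maximal
  chain through $x$ contains $y$, so $C\cup\{y\}$ is a chain whenever
  $x\in C$. Inserting or deleting $y$ therefore pairs off the chains
  containing $x$ with opposite signs, and they contribute $0$.
\end{enumerate}
There are $d(r,s)$ elements $x$ as in (ii). Hence
$\beta_P(S)=(d(r,s)-1)\beta_P(S')$, and induction on $k$ finishes the
proof.
\end{proof}

\begin{thm}[Stanley] \label{thm:mf}
Let $P$ be a finite graded poset with $\hat0$ and $\hat1$. Then
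$\beta_P$ is multiplicity-free if and only if no rank of $P$ has more
than two elements.
\end{thm}

\begin{proof}
For $1\leq i\leq n-1$ there are $\beta_P(\{i\})+1$ elements of rank
$i$, so the condition is necessary. If it holds, then every $d(r,s)$
is $0$, $1$ or $2$, so every factor in Lemma~\ref{lemma:product} is
$-1$, $0$ or $1$.
\end{proof}

\textsc{Note.} Up to sign, $\beta_P(S)$ is the M\"obius function
$\mu(\hat0,\hat1)$ of the subposet with ranks in $S\cup\{0,n\}$
\cite[\S3.13]{ec1}. The ``if'' part of Theorem~\ref{thm:mf} thus falls
under the problem of maximizing $|\mu|$ over graded posets of given
rank and size, which Ziegler \cite{ziegler} had solved earlier. The
pairing in (iii) is the counting form of a standard device, the
removal of an element that covers only one other, which goes back to
Stong \cite{stong}.

\begin{example}
Order the sets $\emptyset$, $[n]$, $[i]$ and $[i-1]\cup\{i+1\}$, for
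$1\leq i\leq n-1$, by inclusion. This is the distributive lattice that
links the two halves of \cite{rs}: its maximal chains correspond to
the permutations equivalent to $12\cdots n$. For $0\leq r<s\leq n-1$
we have $d(r,s)=1$ if $s=r+1\geq2$, and $d(r,s)=2$ otherwise. By
Lemma~\ref{lemma:product}, $\beta_P(S)$ is $0$ if $S$ contains two
consecutive integers and is $1$ if it does not, in agreement with
\cite[\S3]{rs}.
\end{example}

\end{document}
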